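\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defin}[1]{\emph{#1}}

\title{3-Colouring Minor-Free Graphs by Reweighting Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that every $n$-vertex graph with no $H$ minor has a $3$-colouring whose monochromatic components have $O_H(n^{4/9})$ vertices. This theorem is due to Dujmović, Houdrouge, and Morin (\textit{arXiv}:2607.02159), who derive it from the Graph Minor Structure Theorem and an analysis of graphs on surfaces. The proof given here is self-contained and uses no embeddings, grid minors, or tree-decompositions. It needs only a version of the Alon--Seymour--Thomas separator theorem with vertex costs, which we also prove, and it gives the explicit bound $1764\,|V(H)|^4\,n^{4/9}$.
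\end{abstract}

\section{Introduction}

A \defin{$k$-colouring} of a graph $G$ assigns one of $k$ colours to each vertex of $G$, and adjacent vertices may receive the same colour. A \defin{monochromatic component} is a component of the subgraph induced by one colour class. The colouring has \defin{clustering $q$} if no monochromatic component has more than $q$ vertices. Clustering $1$ is ordinary proper colouring, and allowing larger clustering makes it possible to use fewer colours. Wood \cite{Wood} surveys this trade-off.

With three colours, the clustering has to grow with the number $n$ of vertices, even for planar graphs. A lower bound of $\Omega(n^{1/3})$ for planar graphs is implicit in work of Kleinberg, Motwani, Raghavan, and Venkatasubramanian \cite{KMRV}. Linial, Matoušek, Sheffet, and Tardos \cite{LMST} gave a lower bound of $\Omega(n^{2/5})$ for $K_6$-minor-free graphs. They also used separator theorems \cite{LT79,AST} to obtain an upper bound of $O(\sqrt n)$ in every proper minor-closed class. Dujmović, Morin, Norin, and Wood \cite{DMNW} lowered the exponent to $4/9$ for planar graphs, and their bound was then extended to every excluded minor:

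\begin{theorem}[Dujmović, Houdrouge, and Morin \cite{DHM}]\label{thm:dhm}
Let $H$ be a fixed graph. Then $H$-minor-free graphs on $n$ vertices are $3$-colourable with clustering $O_H(n^{4/9})$.
\end{theorem}

The only previous proof of Theorem~\ref{thm:dhm} that we know of is the one in \cite{DHM}. It builds on the planar argument, which already needs a linear grid-minor theorem and separating curves in face-weighted plane graphs. That argument is lifted to surfaces by cutting along short non-contractible curves, and then to $H$-minor-free graphs through the Graph Minor Structure Theorem \cite{RS}. We give a direct proof of the following explicit version.

\begin{theorem}\label{thm:main}
For all integers $h,n\ge 1$, every $n$-vertex $K_h$-minor-free graph has a $3$-colouring with clustering $1764\,h^4n^{4/9}$.
\end{theorem}

An $H$-minor-free graph is $K_h$-minor-free for $h=|V(H)|$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:dhm}. The planar and bounded-genus theorems of \cite{DMNW,DHM} are special cases.

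\subsection{Proof Overview}

Call $S\subseteq V(G)$ a \defin{$q$-separator} of $G$ if no component of $G-S$ has more than $q$ vertices. As in \cite{LMST,DMNW,DHM}, we look for a $q$-separator $S$ of $G$ and a $q$-separator $S'$ of $G[S]$ with $|S'|\in O(q)$. The three colour classes are then $V(G)\setminus S$, $S\setminus S'$, and $S'$. Take $q$ of order $n^{4/9}$. The usual separator bound gives $|S'|\in O_h(|S|/\sqrt q)$, which would suffice if $|S|$ were $O_h(n^{2/3})$. However, $S$ may need to have order $n^{7/9}$ vertices.

We choose $m\approx n^{2/9}$ candidates for $S$, one after another. Every vertex starts with cost $1$. In each round we take a cheapest $q$-separator and add $1$ to the cost of each of its vertices. The sum of the squared costs stays below $3n$, and this lets us find a much coarser separator $B$ of total cost at most $n^{2/3}$. The cost of $B$ counts its intersections with all $m$ candidates, so some candidate $S$ meets $B$ in at most $n^{4/9}$ vertices. We put these vertices in $S'$.

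It remains to deal with the components of $G-B$ that contain more than $q$ vertices of $S$. Together they contain only $O(n^{2/3})$ vertices of $S$. Otherwise, replacing those vertices by $B$ and a fresh separator inside each such component would produce a separator cheaper than $S$. The usual bound now applies to what is left and completes $S'$.

Several ingredients have precedents. The idea of exploiting the minimality of a $q$-separator comes from \cite{DMNW}, where it bounds the treewidth of $G[S]$. Here we use it through an exchange argument, similar to those in the analysis of local search by Chan and Har-Peled \cite{CH} and Mustafa and Ray \cite{MR}. Iterative reweighting is a standard technique \cite{AHK}, and Bonnet, Korhonen, Le, Li, and Masařík \cite{BKLLM} use a different reweighting scheme to compute separators of minor-free graphs. The contribution of this paper is the way these ideas are combined in Section~\ref{sec:proof}.

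Section~\ref{sec:background} proves the separator results we need, which are adaptations of classical ones. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them.

\section{Background}\label{sec:background}

Graphs are finite and simple. We identify paths and components with their vertex sets, and we call $X\subseteq V(G)$ \defin{connected} if $G[X]$ is non-empty and connected. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. A \defin{$K_k$-model} in $G$ is a sequence $T_1,\ldots,T_k$ of pairwise disjoint connected sets, every two of which are joined by an edge. A graph is \defin{$K_h$-minor-free} if it has no $K_h$-model.

\subsection{Costs and Areas}

A \defin{cost function} on $G$ is a function $c:V(G)\to[1,\infty)$. The \defin{cost} and the \defin{area} of a set $X\subseteq V(G)$ are, respectively,
\[
  c(X):=\sum_{v\in X}c(v)
  \qquad\text{and}\qquad
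  c^2(X):=\sum_{v\in X}c(v)^2 \enspace .
\]
Thus $|X|\le c(X)\le c^2(X)$. We abbreviate $c^2(V(G))$ to $c^2(G)$. The first lemma is the familiar fact that one of the first few breadth-first search layers is small, stated with costs.

\begin{lemma}\label{lem:ball}
Let $c$ be a cost function on a graph $G$, let $\ell>0$ satisfy $c^2(G)\le\ell^2$, and let $W\subseteq V(G)$. Then there is a set $U$ with $W\subseteq U\subseteq V(G)$ such that
\begin{enumerate}[nosep,label=\rm(\alph*)]
  \item each vertex of $U$ is joined to $W$ by a path in $G[U]$ of cost at most $2\ell$; and
  \item the set of vertices in $U$ that have a neighbour outside $U$ has cost at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(v)$ be the minimum of $c(P\setminus\{v\})$ over all paths $P$ from $W$ to $v$, with $d(v):=\infty$ if there is no such path. Choose $t\in[0,\ell]$ uniformly at random and let $U:=\{v:d(v)\le t\}\supseteq W$. If $v\in U$, then a path attaining $d(v)$ lies in $U$ and has cost $d(v)+c(v)\le2\ell$. So (a) holds for every $t$.

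If $u\in U$ has a neighbour $v\notin U$, then $d(u)\le t<d(v)\le d(u)+c(u)$. For a given vertex $u$, this happens with probability at most $c(u)/\ell$. The expected cost of the set in (b) is therefore at most $c^2(G)/\ell\le\ell$, so (b) holds for some $t$.
\end{proof}

\subsection{Separators of Small Cost}

For planar graphs, separators whose cost is bounded by the Euclidean norm of $c$ were found by Djidjev \cite{Djidjev}; see also Gazit and Miller \cite{GM}. Biswal, Lee, and Rao \cite{BLR} use the same norm in their work on minor-free graphs. The next proof is that of Alon, Seymour, and Thomas \cite{AST}, with costs in place of cardinalities and with no effort spent on the dependence on $h$.

\begin{lemma}\label{lem:balanced}
Let $c$ be a cost function on a non-empty $K_h$-minor-free graph $G$, and let $\ell:=\sqrt{c^2(G)}$. Then there is a set $S\subseteq V(G)$ with $c(S)\le 2h^2\ell$ such that every component of $G-S$ has area at most $\ell^2/2$.
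\end{lemma}

\begin{proof}
Call a set \defin{heavy} if its area exceeds $\ell^2/2$. Any two heavy sets intersect. Suppose, for a contradiction, that $G-S$ has a heavy component whenever $c(S)\le 2h^2\ell$.

A \defin{configuration} consists of a $K_k$-model $T_1,\ldots,T_k$, for some $k\ge0$, and a heavy component $C$ of $G-(T_1\cup\cdots\cup T_k)$ such that $c(N(C)\cap T_i)\le 2h\ell$ for each $i$. Taking $S=\emptyset$ shows that there is a configuration with $k=0$. Choose a configuration with $|C|$ minimum and, subject to this, with $k$ minimum.

Each set $W_i:=N(T_i)\cap C$ is non-empty, since otherwise $T_i$ could be discarded. Hence $T_1,\ldots,T_k,C$ is a $K_{k+1}$-model. It follows that $k\le h-2$ and $c(N(C))\le 2h(h-2)\ell$. We claim that
\begin{equation}\label{eq:heavy}
  G[C]-Y\text{ has a heavy component, for every }Y\subseteq C\text{ with }c(Y)\le 2h\ell \enspace .
\end{equation}
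Indeed, $G-(N(C)\cup Y)$ has a heavy component. This component meets $C$ and avoids $N(C)$, so it lies in $C$.

For each $i$, apply Lemma~\ref{lem:ball} to $G[C]$ and $W_i$ to obtain a set $U_i$, and let $Z_i$ be the set of vertices in $U_i$ with a neighbour in $C\setminus U_i$. Then $c(Z_i)\le\ell$. By \eqref{eq:heavy}, $G[C]-(Z_1\cup\cdots\cup Z_k)$ has a heavy component $D$. Since $D$ is connected and avoids $Z_i$, it is either disjoint from $U_i$ or contained in $U_i$. There are two cases.
\begin{itemize}
  \item $D\cap U_i=\emptyset$ for some $i$. Let $C'$ be the component of $G[C]-U_i$ that contains $D$, and replace $T_i$ by the connected set $T_i\cup U_i$. Since $C'$ avoids $W_i$, it has no neighbour in $T_i$. Thus $N(C')\cap(T_i\cup U_i)\subseteq Z_i$, and this set has cost at most $\ell$.

  \item $D\subseteq U_i$ for every $i$. (This includes the case $k=0$.) Pick $v\in D$. For each $i$, take a path in $G[C]$ from $v$ to $W_i$ of cost at most $2\ell$. Extend the model by the set $T_{k+1}$ consisting of $v$ and these $k$ paths. Since $c(T_{k+1})\le(2k+1)\ell\le 2h\ell$, \eqref{eq:heavy} gives a heavy component $C'$ of $G[C]-T_{k+1}$.
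\end{itemize}
In both cases $C'\subsetneq C$, and $N(C')\cap T_j\subseteq N(C)\cap T_j$ for each unchanged set $T_j$. So the new model and $C'$ form a configuration, contrary to the minimality of $|C|$.
\end{proof}

Following Lipton and Tarjan \cite{LT80}, we apply Lemma~\ref{lem:balanced} recursively to break a graph into small pieces. For the rest of the paper, let
\[
  \kappa:=7h^2 \enspace .
\]

\begin{lemma}\label{lem:pieces}
Let $c$ be a cost function on a $K_h$-minor-free graph $G$, and let $r>0$. Then there is a set $S\subseteq V(G)$ with $c(S)\le\kappa\,c^2(G)/\sqrt r$ such that every component of $G-S$ has area at most $r$. In particular, $S$ is an $r$-separator of $G$.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$. While $G-S$ has a component $C$ of area greater than $r$, add to $S$ the (non-empty) set obtained by applying Lemma~\ref{lem:balanced} to $G[C]$. This set has cost at most $2h^2\sqrt{c^2(C)}$, which we pay for by charging $2h^2c(v)^2/\sqrt{c^2(C)}$ to each $v\in C$.

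Fix a vertex $v$. Each component in which $v$ is charged has at most half the area of the previous one. Listed from last to first, their areas therefore exceed $r,2r,4r,\ldots$. The total charge to $v$ is at most
\[
  \frac{2h^2c(v)^2}{\sqrt r}\sum_{j\ge0}2^{-j/2}\le\frac{\kappa\,c(v)^2}{\sqrt r} \enspace .
\]
Summing over $v$ gives the bound on $c(S)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $G$ is a $K_h$-minor-free graph with $n\ge1$ vertices, $m$ is a positive integer, and
\[
  q:=(3\kappa m)^2,\qquad\text{so that}\qquad \frac{\kappa}{\sqrt q}=\frac1{3m} \enspace .
\]
We first construct the candidate separators.

\begin{lemma}\label{lem:reweight}
There are $q$-separators $S_1,\ldots,S_m$ of $G$ and a cost function $c$ on $G$ such that
\begin{enumerate}[nosep,label=\rm(P\arabic*)]
  \item\label{p:area} $c^2(G)\le 3n$;
  \item\label{p:overlap} $\sum_{i=1}^m|S_i\cap B|\le c(B)$ for every $B\subseteq V(G)$; and
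  \item\label{p:exchange} for each $i$ and all $X,Y\subseteq V(G)$, if $(S_i\setminus X)\cup Y$ is a $q$-separator of $G$, then $|S_i\cap X|\le c(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0(v):=1$ for every vertex $v$. For $i=1,\ldots,m$, let $S_i$ be a $q$-separator of $G$ that minimizes $c_{i-1}(S_i)$, and obtain $c_i$ from $c_{i-1}$ by adding $1$ to the cost of each vertex in $S_i$. Let $c:=c_m$. Then $c(v)=1+|\{i:v\in S_i\}|$, which gives \ref{p:overlap}.

By Lemma~\ref{lem:pieces} and the choice of $S_i$, we have $c_{i-1}(S_i)\le c_{i-1}^2(G)/(3m)$. Hence
\[
  c_i^2(G)-c_{i-1}^2(G)=\sum_{v\in S_i}\bigl(2c_{i-1}(v)+1\bigr)\le 3c_{i-1}(S_i)\le\frac{c_{i-1}^2(G)}{m} \enspace .
\]
So $c^2(G)\le(1+1/m)^m\,n\le3n$, which is \ref{p:area}.

Finally, if $(S_i\setminus X)\cup Y$ is a $q$-separator, then $c_{i-1}(S_i)\le c_{i-1}(S_i\setminus X)+c_{i-1}(Y)$ by the choice of $S_i$. Thus $|S_i\cap X|\le c_{i-1}(S_i\cap X)\le c_{i-1}(Y)\le c(Y)$, which is \ref{p:exchange}.
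\end{proof}

We now show that one of the candidates has a small $q$-separator of its own.

\begin{lemma}\label{lem:two-level}
There is a $q$-separator $S$ of $G$ such that $G[S]$ has a $q$-separator $S'$ with $|S'|\le\tfrac32\,n/m^{5/2}$.
\end{lemma}

\begin{proof}
Take $S_1,\ldots,S_m$ and $c$ from Lemma~\ref{lem:reweight}. By Lemma~\ref{lem:pieces} with $r=mq$, and by \ref{p:area}, there is a set $B$ such that every component of $G-B$ has area at most $mq$ and
\[
  c(B)\le\frac{3\kappa n}{\sqrt{mq}}=\frac{n}{m^{3/2}} \enspace .
\]
By \ref{p:overlap}, some $S\in\{S_1,\ldots,S_m\}$ satisfies $|S\cap B|\le c(B)/m$.

Call a component $C$ of $G-B$ \defin{crowded} if $|S\cap C|>q$, and let $X$ be the union of the crowded components. For each crowded component $C$, Lemma~\ref{lem:pieces} gives a $q$-separator $Y_C$ of $G[C]$ with
\[
  c(Y_C)\le\frac{c^2(C)}{3m}\le\frac q3<\frac{|S\cap C|}{3} \enspace .
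\]
Let $Y$ be the union of $B$ and all the sets $Y_C$. We claim that $(S\setminus X)\cup Y$ is a $q$-separator of $G$. A connected set $D$ that avoids $(S\setminus X)\cup Y$ lies in a single component $C$ of $G-B$. If $C$ is crowded then $D$ avoids $Y_C$, and otherwise $D$ avoids $S$. Either way $|D|\le q$, as claimed. Now \ref{p:exchange} gives
\[
  |S\cap X|\le c(Y)\le c(B)+\tfrac13|S\cap X|,
  \qquad\text{so}\qquad
  |S\cap X|\le\tfrac32\,c(B) \enspace .
\]

By Lemma~\ref{lem:pieces} with all costs equal to $1$, the graph $G[S\cap X]$ has a $q$-separator $Z$ with $|Z|\le|S\cap X|/(3m)\le c(B)/(2m)$. Let $S':=(S\cap B)\cup Z$. Then
\[
  |S'|\le\frac{3c(B)}{2m}\le\frac{3n}{2m^{5/2}} \enspace .
\]
Each component $D$ of $G[S]-S'$ avoids $B$, so it lies in a single component $C$ of $G-B$. If $C$ is crowded, then $D$ is connected in $G[S\cap X]-Z$, so $|D|\le q$. Otherwise $|D|\le|S\cap C|\le q$. Hence $S'$ is a $q$-separator of $G[S]$.
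\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:two-level} with $m:=\lceil n^{2/9}\rceil\le 2n^{2/9}$. Colour $V(G)\setminus S$ red, $S\setminus S'$ blue, and $S'$ green. Each red component and each blue component has at most $q=441h^4m^2\le1764\,h^4n^{4/9}$ vertices. The total number of green vertices is at most $\tfrac32\,n/m^{5/2}\le\tfrac32\,n^{4/9}$.
\end{proof}

\section{Conclusion}

Section~\ref{sec:proof} uses the excluded minor only through Lemma~\ref{lem:pieces}. The bound $O(n^{4/9})$ therefore holds in any hereditary graph class that satisfies that lemma with some constant $\kappa$. The argument does not improve the exponent, so the optimal clustering for $3$-colouring $K_h$-minor-free graphs, for fixed $h\ge 6$, is still only known to lie between $\Omega(n^{2/5})$ and $O(n^{4/9})$.

\begin{thebibliography}{99}

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas.
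A separator theorem for nonplanar graphs.
\emph{J. Amer. Math. Soc.}, 3(4):801--808, 1990.

\bibitem{AHK}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory Comput.}, 8:121--164, 2012.

\bibitem{BLR}
P.~Biswal, J.~R.~Lee, and S.~Rao.
Eigenvalue bounds, spectral partitioning, and metrical deformations via flows.
\emph{J. ACM}, 57(3), 2010. arXiv:0808.0148.

\bibitem{BKLLM}
É.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masařík.
Separator theorem for minor-free graphs in linear time.
arXiv:2512.01587, 2025.

\bibitem{CH}
T.~M.~Chan and S.~Har-Peled.
Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete Comput. Geom.}, 48(2):373--392, 2012.

\bibitem{Djidjev}
H.~N.~Djidjev.
Partitioning planar graphs with vertex costs: algorithms and applications.
\emph{Algorithmica}, 28:51--75, 2000.

\bibitem{DHM}
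V.~Dujmović, H.~Houdrouge, and P.~Morin.
3-colouring graphs excluding a fixed minor.
arXiv:2607.02159, 2026.

\bibitem{DMNW}
V.~Dujmović, P.~Morin, S.~Norin, and D.~R.~Wood.
3-colouring planar graphs.
arXiv:2507.03163, 2025.

\bibitem{GM}
H.~Gazit and G.~L.~Miller.
Planar separators and the Euclidean norm.
In \emph{Proc. SIGAL International Symposium on Algorithms}, LNCS 450, pages 338--347, 1990.

\bibitem{KMRV}
J.~Kleinberg, R.~Motwani, P.~Raghavan, and S.~Venkatasubramanian.
Storage management for evolving databases.
In \emph{Proc. 38th FOCS}, pages 353--362, 1997.

\bibitem{LMST}
N.~Linial, J.~Matoušek, O.~Sheffet, and G.~Tardos.
Graph colouring with no large monochromatic components.
\emph{Combin. Probab. Comput.}, 17(4):577--589, 2008.

\bibitem{LT79}
R.~J.~Lipton and R.~E.~Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{LT80}
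R.~J.~Lipton and R.~E.~Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{MR}
N.~H.~Mustafa and S.~Ray.
Improved results on geometric hitting set problems.
\emph{Discrete Comput. Geom.}, 44(4):883--895, 2010.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B}, 89(1):43--76, 2003.

\bibitem{Wood}
D.~R.~Wood.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}
\end{document}
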